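# Tight bounds for edge exploration of temporal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bumpus and Meeks showed how to decide in time $O(w^3 2^w\Lambda)$ whether a temporal graph of interval-membership-width $w$ and lifetime $\Lambda$ is temporally Eulerian. We lower the exponent to $w-\sqrt{2w}$ and give a matching reduction: 3-SAT on formulas of pathwidth $p$ reduces to instances with $w-\sqrt{2w}\le p+O(1)$ and at most two times per edge. Thus the base $2$ is optimal under the Strong Exponential Time Hypothesis, and any superpolynomial saving would give new circuit lower bounds. For exploring temporal stars we lower the exponent from $3w$ to $w$, which is optimal in the same sense. We also show that the Eulerian problem is NP-complete on $K_{2,n}$ with two times per edge. Finally, we settle a question of Akrida, Mertzios and Spirakis: exploring a star whose times are evenly spaced at distance $\lambda$ is polynomial for $\lambda=1$ and NP-complete for every $\lambda\ge2$.

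## 1 Introduction

In a transport or contact network, a connection can often be used only at certain moments. Temporal graphs record these moments by attaching a set of times to each edge, and a walk must then use its edges in chronological order. This makes many easy graph problems hard, even on very simple graphs. Much recent work therefore looks for parameters of the *times* that restore tractability; see the survey [13].

Edge exploration is a basic example. Bumpus and Meeks [6] asked whether a temporal graph has a closed temporal walk using every edge exactly once. They proved this NP-complete with three times per edge, and with four times per edge on graphs of vertex-cover number $2$. Marino and Silva [12], working with non-strict walks, obtained hardness with two times per edge but with no bound on the vertex-cover number.

On the positive side, Bumpus and Meeks introduced the *interval-membership-width* $w$ and solved the problem in time $O(w^32^w\Lambda)$. They deduced an $O(w^32^{3w}\Lambda)$ algorithm for the star-exploration problem of Akrida, Mertzios and Spirakis [1]. Christodoulou et al. [7] extended fixed-parameter tractability to connected and bidirectional variants of the width. A similar dynamic program had appeared in sequencing [3], and Bals et al. [2] accelerated it on de Bruijn graphs. We know of no earlier improvement to the factor $2^w$ on general graphs, and of no matching lower bound.

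Our main result determines the dependence on $w$. We solve the Eulerian problem with exponential factor $2^{w-\sqrt{2w}}$ and star exploration with exponential factor $2^w$. In either case the base can be lowered if and only if the primal pathwidth SETH of Lampis [10] fails. The second-order term is also tight: saving any further superpolynomial factor would imply that NEXP has no polynomial-size formulas. These lower bounds hold with two and four times per edge respectively, which are the smallest values for which the problems are NP-hard.

We also complete two classifications. First, the Eulerian problem is NP-complete when there are two times per edge *and* the vertex-cover number is $2$. Second, Akrida, Mertzios and Spirakis asked about stars in which consecutive times of each edge differ by exactly $\lambda$. Bumpus and Meeks gave a $2^{O(k)}\Lambda$ algorithm when edges have at most $k$ times, and left unbounded $k$ open. We determine the complexity for every $\lambda$.

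**Outline.** Section 2 collects definitions. Section 3 contains the reductions from satisfiability and the hardness result for $K_{2,n}$. In Section 4 we give the algorithms and deduce their optimality. Section 5 treats evenly spaced times, and Section 6 lists remaining questions.

## 2 Background and notation

A *temporal graph* $(G,\tau)$ is a finite simple graph with a finite non-empty set $\tau(e)$ of positive integers on each edge. If $t\in\tau(e)$, then $e$ is *active* at time $t$ and $(e,t)$ is a *time-edge*. We write $\Lambda$ for the largest time, $M$ for the number of time-edges and $N$ for the size of an input. Time-edges are assumed to be listed chronologically. A *temporal walk* traverses edges at strictly increasing times at which they are active. It is a *trail* if it repeats no edge.

> **TempEuler$(k)$**
> **Input:** A temporal graph with at most $k$ times per edge.
> **Question:** Does some closed temporal trail use every edge?

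> **StarExp$(k)$**
> **Input:** A temporal star with at most $k$ times per edge.
> **Question:** Does some closed temporal walk from the center reach every leaf?

We omit $k$ when there is no bound. A *visit* of an edge $e$ of a star is an interval $[t,t']$ with $t<t'$ in $\tau(e)$. A star is a yes-instance, or *explorable*, exactly when its edges have pairwise disjoint visits.

Given a sequence of sets $X_1,\dots,X_n$, an element is *live at $i$* if it lies in $X_a\cap X_b$ for some $a\le i\le b$. The *width* of the sequence is the largest number of elements live at one index. Applying this to the sets of active edges gives the parameter of [6].

**Definition 2.1.** Let $F_t=\{e:\min\tau(e)\le t\le\max\tau(e)\}$. The *interval-membership-width* of $(G,\tau)$ is $\mathbf{imw}(G,\tau)=\max_t|F_t|$.

We write $+$ for symmetric difference. For an edge set $S$ of a multigraph, $\partial S$ is the set of vertices of odd degree in $S$, so $\partial(S+S')=\partial S+\partial S'$. We call $S$ *even* if $\partial S=\emptyset$. Every even set is an edge-disjoint union of cycles, where two parallel edges count as a cycle.

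The *primal graph* of a CNF formula joins two variables when they share a clause. A *formula of width $p$* has one to three literals per clause and comes with a path decomposition of its primal graph of width $p\ge2$. The *primal pathwidth SETH* (pw-SETH) states that for no $\varepsilon>0$ can satisfiability of such formulas be decided in time $(2-\varepsilon)^pN^{O(1)}$. It follows from the Strong Exponential Time Hypothesis (SETH), and also from the Set Cover Conjecture [10].

We view a formula of width $p$ as a *program* on $q=p+1$ one-bit registers. The instruction $\mathrm{guess}(r)$ overwrites register $r$ with an arbitrary bit, and $\mathrm{test}(C)$ checks a clause $C$ on at most three registers. To obtain the program, sweep through the decomposition. When a variable enters, give it a register not used by the other variables of the bag, and guess that register. Test each clause at a bag containing its variables. Finally, add a guess of every register at the beginning and again at the end. The formula is satisfiable if and only if the program has an *accepting run*, meaning one that starts and ends with all registers zero and passes every test.

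## 3 Hardness with few times per edge

As is usual in lower bounds for width parameters [10, 11], our reductions carry an assignment along a linear structure and test one clause at a time. The difficulty is to waste almost no width in doing so.

### 3.1 Temporal Eulerian circuits

A live edge can store one bit, namely whether it has been traversed. These bits are not independent, because a trail has even degree at every vertex other than its ends. We therefore store the registers as an even subgraph of a nearly complete graph. Reading an edge uses it up, and a simple graph has no parallel edge to replace it, so we will also need to replace the vertices continually.

We work at first with *marked multigraphs*. These are loopless multigraphs in which some edges are marked and no two unmarked edges are parallel. Few marked edges will be live at once, so we can afford to simulate them by gadgets.

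**Lemma 3.1.** *Fix $d$. Let $C_1,\dots,C_n$ be a sequence of cycles, of width $W$, covering the edges of a marked multigraph $H$. Suppose that each unmarked edge lies in at most two of the cycles, each marked edge lies in at most $d$, and at most $d$ marked edges are live at any index. In polynomial time we can construct a TempEuler$(2)$ instance with $\mathbf{imw}\le W+O(1)$ which is a yes-instance if and only if some subfamily of the cycles partitions $E(H)$.*

*Proof.* A *link* is a path of three edges whose two inner vertices are new. To *offer* a path or cycle in a given direction is to assign the next unused times to its edges in that order. We keep the unmarked edges of $H$ and assign times in consecutive *blocks*, each with a *base* vertex.

**Cycle blocks.** For $i=1,\dots,n$, replace each marked edge of $C_i$ by a new link with the same ends. Choose a vertex of $C_i$ as base, and offer the resulting cycle starting there.

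**Clean-up blocks.** Suppose that a marked edge $uv$ lies in $r\ge2$ cycles, and so has links $P_1,\dots,P_r$. After the last of these cycle blocks, and before the next cycle block, insert a block with base $u$. Take new links $Q_1,\dots,Q_{r-1}$ between $v$ and $u$. For $j=1,\dots,r$, offer $P_j$ from $u$ to $v$, and then offer $Q_{j-1}$ and $Q_j$ from $v$ to $u$, omitting $Q_0$ and $Q_r$.

**Connectors.** Add a vertex $z$. Just before each block offer a new link from $z$ to its base, and just after the block offer a new link from its base to $z$.

The resulting graph is simple, and every edge has at most two times. Consider a time belonging to the block of $C_i$, the clean-up blocks following it, or their connectors. Every live unmarked edge is live at $i$. The other live edges are at most one connector edge and the edges of at most $2d$ links for each marked edge live at $i$. Hence $\mathbf{imw}\le W+6d^2+1$.

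**Suppose that a closed temporal trail uses every edge.** Connector edges have only one time, so the trail begins and ends each block at its base. In a cycle block it therefore uses the whole cycle or none of it. In a clean-up block it uses whole links. Traversing a link against its offered direction would take three separate offers, so within this block each $P_j$ can only be used from $u$ to $v$, and each $Q_j$ only from $v$ to $u$. All $r-1$ links $Q_j$ must be used here, so exactly $r-1$ of the links $P_j$ are too. Thus exactly one $P_j$ is used in a cycle block. It follows that the cycles used partition $E(H)$.

**Conversely, suppose that a subfamily partitions $E(H)$.** Traverse its cycles and all connectors. In a clean-up block for which $P_i$ has already been used, take $P_jQ_j$ for $j<i$ and then $P_jQ_{j-1}$ for $j>i$. This uses every edge once. ∎

Next we show that cycles can express any local constraint that respects parity. An *even system* on a marked multigraph $H$ is a sequence of constraints $(J_i,\mathcal R_i)$. Here $J_i$ is a non-empty edge set, $\mathcal R_i$ is a non-empty family of even subsets of $J_i$, and every edge lies in exactly two of the sets $J_i$. A *solution* is a set $X\subseteq E(H)$ with $X\cap J_i\in\mathcal R_i$ for all $i$. Width and liveness refer to the sequence $(J_i)$.

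**Lemma 3.2.** *Fix $d$. Consider an even system of width $W$ in which every $|J_i|\le d$ and at most $d$ marked edges are live at any index. In polynomial time we can construct a TempEuler$(2)$ instance with $\mathbf{imw}\le W+O(1)$ which is a yes-instance if and only if the system has a solution.*

*Proof.* Let $O_i$ be the set of edges of $J_i$ that occur in an earlier constraint, and put $\mathcal S_i=\{R+O_i:R\in\mathcal R_i\}$. Solutions $X$ correspond to partitions of $E(H)$ into sets $S_i\in\mathcal S_i$: an edge is given to its first constraint if it lies in $X$, and to its second otherwise. Every $S\in\mathcal S_i$ satisfies $\partial S=\partial O_i$.

Consider one pair $(J,\mathcal S)$, with $J=\{e_1,\dots,e_m\}$ and $e_j=u_jv_j$, and fix $S_0\in\mathcal S$. Add new vertices $z_0,\dots,z_m$ and the following new marked edges:

- an edge $a=z_0z_m$;
- for each $j$, two edges $b_j^0,b_j^1$ joining $z_{j-1}$ to $z_j$, edges $f_j=z_{j-1}u_j$ and $g_j=z_jv_j$, and an edge $\bar e_j$ parallel to $e_j$;
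- a set $Y$ consisting of one further parallel copy of each edge of $S_0$.

List the following cycles:

1. for each $S\in\mathcal S$, the cycle $\{a\}\cup\{b_j^0:e_j\in S\}\cup\{b_j^1:e_j\notin S\}$;
2. for each $j$, the cycles $\{b_j^1,f_j,e_j,g_j\}$ and $\{b_j^0,f_j,\bar e_j,g_j\}$;
3. all cycles contained in $Y\cup\{\bar e_1,\dots,\bar e_m\}$.

We claim that the new edges together with a set $S\subseteq J$ can be partitioned into listed cycles if and only if $S\in\mathcal S$.

In such a partition, the edge $a$ forces exactly one cycle of type 1, say that of $S'$. Then $e_j$ is covered exactly when this cycle misses $b_j^1$, that is, when $e_j\in S'$. So $S=S'\in\mathcal S$. Conversely, given $S\in\mathcal S$, take its cycle of type 1 and the cycles of type 2 through the remaining edges $b_j^0,b_j^1$. The new edges left uncovered form the set $Y\cup\{\bar e_j:e_j\in S\}$. This set is even because $\partial S_0=\partial S$, so it splits into cycles of type 3. This proves the claim, and also shows that every new edge lies in a listed cycle.

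Now concatenate the lists of all the constraints. Every edge of $H$ lies in exactly two cycles. Each list has boundedly many cycles and new edges, and its new edges occur in no other list. Lemma 3.1 therefore applies, with a larger constant in place of $d$. ∎

**Theorem 3.3.** *In polynomial time, a formula of width $p$ can be transformed into a TempEuler$(2)$ instance with*
$$p\le\mathbf{imw}\le p+\sqrt{2p}+O(1)$$
*which is a yes-instance if and only if the formula is satisfiable.*

*Proof.* Take the program on $q=p+1$ registers. Let $b$ be least with $\binom b2\ge q$, so that $b\le\sqrt{2q}+2$. Form a simple graph $K$ by taking $q$ edges on $b$ vertices, one edge for each register, and adding an apex adjacent to all $b$ vertices. Let $T_r$ be the triangle formed by register edge $r$ and the apex. For $x\in\{0,1\}^q$, the set $Z(x)=\sum_r x_rT_r$ is even, and it contains register edge $r$ exactly when $x_r=1$.

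We build an even system while maintaining a *current copy* of $K$. After each instruction the following invariant will hold. The edge sets satisfying the constraints so far, restricted to the current copy, are exactly the sets $Z(x)$ for which the program can reach $x$ from the zero state without failing a test.

**Starting.** Create an unmarked copy of $K$, with a constraint $(\{e\},\{\emptyset\})$ for each edge.

**Guessing register $r$.** Add a marked edge parallel to each current edge of $T_r$. One constraint on these six edges requires the new edges either all to agree with the old ones or all to disagree with them. An allowed set is a union of parallel pairs or a triangle, so it is even. The new edges become current. The effect is to keep $Z(x)$ or to add $T_r$ to it.

**Testing a clause.** Add a marked edge parallel to each register edge of the clause. One constraint requires the new edges to agree with the old ones and their values to satisfy the clause. Again the allowed sets are even, and the new edges become current.

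**Renewing the vertices.** After each instruction we renew all vertices of the current copy, one at a time. Let $v$ have current edges $e_j=vu_j$ for $1\le j\le m$. Add a vertex $v'$, unmarked edges $e_j'=v'u_j$, and marked edges $g_1,\dots,g_{m-1}$ joining $v$ to $v'$. For $j=1,\dots,m$, add a constraint allowing all even subsets of
$$\{e_j,\ e_j',\ g_{j-1},\ g_j\},$$
where $g_0$ and $g_m$ are omitted. Evenness at $u_j$ says that $e'_j$ agrees with $e_j$. Evenness at $v$ and $v'$ then says that $g_j$ records the parity of the number of chosen edges among $e_1,\dots,e_j$, and that the total number is even. The last condition holds for every $Z(x)$. So the invariant is preserved when $v'$ and the edges $e_j'$ become current.

**Finishing.** Add a constraint $(\{e\},\{\emptyset\})$ for each current edge.

By the invariant, the system has a solution if and only if the program has an accepting run. Every edge occurs in exactly two constraints. No two unmarked edges are parallel, since each renewal joins a new vertex to distinct older ones. Once all vertices have been renewed no current edge is marked, so at most five marked edges are ever live together. Each constraint has at most six edges.

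At any constraint, the live edges are one representative of each edge of $K$ and at most four others. The width is thus at most $q+b+4$, and Lemma 3.2 gives the upper bound. For the lower bound, all edges of the first copy of $K$ are live simultaneously. ∎

### 3.2 Temporal stars

A *conflict system* has variables $y_1,\dots,y_n$, each with at most three values, and a list of *conflicts*. A conflict forbids one combination $y_i=\alpha$, $y_j=\beta$ with $i<j$, and it *spans* the indices $i,\dots,j$. The *width* is the largest number of conflicts spanning one index. The next lemma is the reduction from 3-Coloring in [6], restated so as to track the width.

**Lemma 3.4.** *In polynomial time, a conflict system of width $W$ can be transformed into an equivalent StarExp$(4)$ instance with $\mathbf{imw}\le W+1$.*

*Proof.* A variable with values $1,\dots,m$ gets an edge with times $t_0<\dots<t_m$, all earlier than those of the next variable. Call $[t_{\alpha-1},t_\alpha]$ the *zone* of the value $\alpha$. A conflict gets an edge with times $s,s+1,s',s'+1$, where $s$ and $s'$ lie inside the zones of its two values. Choose all the numbers $t_\alpha,s,s'$ to be distinct positive multiples of $10$. At any time, the live edges are at most one variable edge and some conflict edges spanning a common index.

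Given an exploration, assign to each variable a value whose zone lies within its visit. If a conflict were violated, all four times of its edge would be blocked. Conversely, given a solution, visit each variable edge during its chosen zone. Visit each conflict edge at whichever of $[s,s+1]$ and $[s',s'+1]$ lies in a zone that was not chosen. ∎

Copying a bit faithfully takes two conflicts, which would double the width. A single conflict allows errors in only one direction, and such errors are detected by counting ones, as in Berger's code [5].

**Theorem 3.5.** *In polynomial time, a formula of width $p$ can be transformed into a StarExp$(4)$ instance with $p\le\mathbf{imw}\le p+O(\log p)$ which is explorable if and only if the formula is satisfiable.*

*Proof.* We build a conflict system with one *stage* of consecutive variables for each instruction of the program. A stage has an input bit and an output bit for each of the at most three registers it involves. It also has an input counter and an output counter, each of $\lceil\log_2(q+1)\rceil$ bits. We impose the following conditions within stages.

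- In a test, the outputs equal the inputs and satisfy the clause.
- The output counter equals the input counter plus the sum of the output bits minus the sum of the input bits, as integers.
- The first input and last output of every register, and of the counter, are zero.

The conditions on one stage are checked by a circuit of size $O(\log q)$. Using a variable for each gate, they become $O(\log q)$ clauses with at most three literals. Represent each clause by a variable of the stage whose values are its literals, with each value in conflict with the negation of that literal.

Between consecutive stages, force the output counter to equal the next input counter, using two conflicts per bit. For each register and each two successive stages involving it, add just one conflict, which forbids output $1$ followed by input $0$.

An accepting run gives a solution in which the counter is the number of registers holding $1$. Conversely, take any solution. Summing the counter equations shows that the sum of all input bits equals the sum of all output bits. Apart from the zeros at the two ends, these bits are paired so that each input is at least the preceding output of its register. Hence equality holds in every pair, and the solution describes an accepting run.

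Each index is spanned by at most $q+3$ register conflicts and $O(\log q)$ others, so Lemma 3.4 gives the upper bound. Just after the initial $q$ guesses, the edges of $q$ register conflicts are live, which gives the lower bound. ∎

### 3.3 Vertex-cover number two

**Theorem 3.6.** *TempEuler$(2)$ is NP-complete even when the underlying graph is $K_{2,n}$.*

*Proof.* Membership in NP is clear. Write an instance of 3-Coloring as a conflict system in which every variable has three values, and take the star of Lemma 3.4. We build a graph with two centers $c_1,c_2$. The notation $(A;B)$ stands for a vertex of degree two whose edge to $c_1$ has time-set $A$ and whose edge to $c_2$ has time-set $B$. Create the following vertices.

- Two initial vertices $(\{1\};\{2\})$ and $(\{4\};\{3\})$.
- For each conflict edge, a *main* vertex $(\{s,s'\};\{s+1,s'+1\})$ and a helper $(\{s+3,s'+3\};\{s+2,s'+2\})$.
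- For each variable edge, a *main* vertex $x=(\{t_0,t_2\};\{t_1,t_3\})$ and three helpers
$$\begin{aligned}y&=(\{t_1-2,t_1+2\};\{t_1-1,t_1+1\}),\\ y'&=(\{t_1+4,t_3+1\};\{t_1+3,t_3+2\}),\\ y''&=(\{t_3+4\};\{t_3+3\}).\end{aligned}$$

The initial vertices force a closed temporal trail using every edge to start at $c_1$. It then uses the two edges of each main vertex consecutively. Their times give pairwise disjoint visits of the edges of the star, so the conflict system has a solution.

Conversely, take a solution. Write $v[t,t']$ for entering $v$ at time $t$ and leaving it at time $t'$. After the initial vertices, traverse the vertices of each variable according to its value:

- value 1: $x[t_0,t_1]$, $y[t_1+1,t_1+2]$, $y'[t_3+1,t_3+2]$;
- value 2: $y[t_1-2,t_1-1]$, $x[t_1,t_2]$, $y'[t_3+1,t_3+2]$;
- value 3: $y[t_1-2,t_1-1]$, $y'[t_1+3,t_1+4]$, $x[t_2,t_3]$.

Each route leads from $c_1$ to $c_2$, and we return by $y''[t_3+3,t_3+4]$. This walk waits at $c_1$ throughout every interval $[s,s+3]$ or $[s',s'+3]$ lying in a zone that was not chosen. Every conflict has such an interval, and during it we traverse its main vertex and its helper. ∎

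Neither restriction can be tightened. With one time per edge the order of traversal is forced, and a graph of vertex-cover number $1$ has no cycle.

## 4 Interval-membership-rank

The parity constraints that complicated Theorem 3.3 can be exploited by an algorithm. The dynamic program of [6] records which live edges have been traversed. Once the two ends of the trail are fixed, any two possible records differ by an even set. The relevant quantity is therefore the number of even subsets of $F_t$. Recall that an edge set $F$ has $2^{r(F)}$ even subsets, where the *cycle rank* $r(F)$ is $|F|$ minus the size of a spanning forest of $F$.

**Definition 4.1.** The *interval-membership-rank* of $(G,\tau)$ is $\mu=\max_t r(F_t)$.

**Lemma 4.2.** *If $w=\mathbf{imw}(G,\tau)$, then $\mu\le w-\sqrt{2w}+\tfrac12$.*

*Proof.* Suppose that $F_t$ has $m\ge1$ edges and that its components have $\rho_1+1,\rho_2+1,\dots$ vertices. A spanning forest has $\rho=\sum_i\rho_i$ edges. Since $G$ is simple,
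$$2m\le\sum_i\rho_i(\rho_i+1)\le(\rho+\tfrac12)^2.$$
Hence $r(F_t)=m-\rho\le m-\sqrt{2m}+\frac12$, and this bound increases with $m$ for $m\ge1$. ∎

The rank can be far smaller than this. It is at most the feedback edge number of $G$, and it is zero whenever every $F_t$ is a forest. If $G$ is planar, then $m\le3\rho$ and so $\mu\le2w/3$.

**Theorem 4.3.** *TempEuler can be solved in time $O(w^32^\mu M)$, and hence in time $O(w^3\,2^{w-\sqrt{2w}}M)$. StarExp can be solved in time $O(w^22^wM)$. Here $M\le w\Lambda$.*

*Proof.* Renumber the times so that some edge is active at each of $1,\dots,\Lambda$. Let $t^*=\min_e\max\tau(e)$. The first edge of a solution is traversed no later than $t^*$, so it lies in $F_{t^*}$. There are thus at most $2w$ possible starting vertices $s$, and we try each.

Let $D_t=\{e:\max\tau(e)<t\}$. Let $L_t$ be the set of pairs $(S,x)$ with $S\subseteq F_t$ such that some temporal trail from $s$ to $x$, using times at most $t$, has edge set exactly $D_t\cup S$. Then $L_0=\{(\emptyset,s)\}$, and we accept if $(F_\Lambda,s)\in L_\Lambda$.

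To compute $L_t$, consider each $(S,x)\in L_{t-1}$ with $F_{t-1}\setminus F_t\subseteq S$, and put $S'=S\cap F_t$. Insert $(S',x)$. Also insert $(S'\cup\{xy\},y)$ for each edge $xy\notin S'$ active at time $t$. This is correct because $D_t=D_{t-1}\cup(F_{t-1}\setminus F_t)$, and at time $t$ a trail either waits or takes one unused active edge.

We now bound $|L_t|$. Every $(S,x)\in L_t$ satisfies
$$\partial S=\partial D_t+\{s\}+\{x\}.$$
The left side is contained in the set $V(F_t)$ of ends of edges of $F_t$. So if $x\notin V(F_t)$, then $x$ is the only element of $\partial D_t+\{s\}$ outside $V(F_t)$. At most $2w+1$ vertices $x$ therefore occur. For each of them, any two possible sets $S$ differ by an even subset of $F_t$. Hence $|L_t|\le(2w+1)2^\mu$.

Store each $S$ as a $w$-bit string and remove duplicates with a trie, at cost $O(w)$ per insertion. For each $s$ there are $O(w2^\mu M)$ insertions. This gives the first bound, and Lemma 4.2 gives the second.

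For a star, run the same algorithm with $s$ the center, but allow edges to be repeated. Discard a pair if $x$ is a leaf whose edge is no longer live, since the walk cannot return from there. At most $(w+1)2^w$ pairs remain at each time, which gives the last bound. ∎

The reductions of Section 3 match these running times. We begin with the base of the exponential.

**Theorem 4.4.** *Let $\Pi$ be one of TempEuler, StarExp, TempEuler$(k)$ with $k\ge2$, or StarExp$(k)$ with $k\ge4$. Then $\Pi$ can be solved in time $(2-\varepsilon)^wN^{O(1)}$ for some $\varepsilon>0$ if and only if pw-SETH is false.*

*Proof.* Theorems 3.3 and 3.5 produce instances with $w=p+o(p)$, so such an algorithm refutes pw-SETH.

For the converse, scan the time-edges chronologically and guess for each whether it is traversed. Store one bit per live edge, the starting and current vertices in binary, and a flag recording whether a move has been made at the current time. The step for $(e,t)$ checks that the guessed move is legal and updates this information. If $t=\max\tau(e)$, it also checks that $e$ has been traversed. The last step checks that the walk is closed.

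Each step involves only the bit of $e$ and $O(\log N)$ other bits, and is described by a circuit of size $O(\log N)$. Encode these circuits in 3-CNF, with new variables for the gates and the updated values. For each step, form a bag from its variables and all currently stored values. This gives an equivalent formula of width $w+O(\log N)$. If pw-SETH is false, it can be decided in time $(2-\varepsilon)^wN^{O(1)}$. ∎

Much smaller improvements also transfer to satisfiability. We use the following case of a theorem of Williams [14]: if satisfiability of polynomial-size Boolean formulas on $n$ variables can be decided deterministically in time $2^n/n^{\omega(1)}$, then NEXP does not have polynomial-size formulas.

**Corollary 4.5.** *Let $g$ be non-decreasing. Suppose that a deterministic algorithm solves TempEuler$(2)$ in time $2^{w-\sqrt{2w}-g(w)}N^{O(1)}$, or StarExp$(4)$ in time $2^{w-g(w)}N^{O(1)}$. Then formulas of width $p$ can be decided in time $2^{p-g(p)}N^{O(1)}$. If moreover $g(w)=\omega(\log w)$, then NEXP does not have polynomial-size formulas.*

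*Proof.* Both reductions have $w\ge p$, so $g(w)\ge g(p)$. Theorem 3.3 gives $w-\sqrt{2w}\le p+O(1)$, and Theorem 3.5 gives $2^w\le2^pp^{O(1)}$. This proves the first claim.

Now take a Boolean formula of size $s$ on $n$ variables, and encode it in 3-CNF with a variable for each gate. Evaluating the larger subformula of every gate first requires only $O(\log s)$ gate values at once. Adding all $n$ inputs to these sets gives a path decomposition of width between $n$ and $n+O(\log s)$. Satisfiability can thus be decided in time $2^{n-g(n)}s^{O(1)}$, and Williams' theorem applies. ∎

In particular, replacing $\sqrt{2w}$ by $(1+\varepsilon)\sqrt{2w}$ in Theorem 4.3 would prove this circuit lower bound.

## 5 A dichotomy for regularly spaced times

Call a temporal star *$\lambda$-spaced* if consecutive times of every edge differ by exactly $\lambda$. Shortening a visit does no harm, so we may assume that all visits have the form $[s,s+\lambda]$. For $\lambda=2$, an edge is then a *job* whose possible starting times form a set $\{a,a+2,\dots,b\}$. We must choose starting times that pairwise differ by at least $3$.

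Jobs come in two kinds, odd and even, so a schedule can be read as a path of up-steps and down-steps. We use one nested family of time windows for each kind to pass information between distant parts of this path. The use of two nested families is due to Elffers and de Weerdt [8], who studied scheduling with two job lengths.

A *profile* is a function $h:\{-T,\dots,T\}\to\mathbb Z$ with $h(0)=0$ and $h(-T)=h(T)$, each of whose $2T$ *steps* $h(t+1)-h(t)$ is $+1$ (up) or $-1$ (down).

> **Profile**
> **Input:** An integer $T$ in unary; disjoint pairs of consecutive steps, each with one forbidden up/down pattern; and two lists $\mathcal U,\mathcal D$ of integer triples $(a,b,\gamma)$ with $-T\le a<b\le T$. Within each list, the intervals $[a,b]$ form a chain under inclusion.
> **Question:** Is there a profile avoiding the forbidden patterns, with $h(b)-h(a)\ge\gamma$ for all triples in $\mathcal U$ and $h(b)-h(a)\le\gamma$ for all triples in $\mathcal D$?

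**Lemma 5.1.** *Profile reduces in polynomial time to StarExp on $2$-spaced stars.*

*Proof.* **Defining the main jobs.** A triple in $\mathcal U$ demands at least $\lceil(b-a+\gamma)/2\rceil$ up-steps in $[a,b]$. Add the demand of $T$ up-steps in $[-T,T]$, and list the intervals as $I_1\subseteq I_2\subseteq\cdots$. By taking running maxima we may assume that their demands satisfy $0=d_0\le d_1\le d_2\le\cdots$. If a demand exceeds $T$, the answer is no. Otherwise create $d_i-d_{i-1}$ *up-jobs* with window $I_i$, making $T$ in total.

A set of $T$ up-steps meets all the demands exactly when it can be matched to the up-jobs so that each step lies in the window of its job. Indeed, such a matching puts at least $d_i$ up-steps in $I_i$; conversely, one can match greedily from the innermost window outwards. Create $T$ *down-jobs* from $\mathcal D$ in the same way.

**Defining the frame.** From left to right, give each unpaired step and each pair of steps a segment of time. The table lists the starting times of auxiliary *frame jobs* and one *slot* for each step, relative to the beginning of the segment.

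| Segment | Frame jobs | Slots |
|---|---|---|
| unpaired step | $\{0\},\{8\}$ | $[3,5]$ |
| pair forbidding up-up or down-down | $\{0\},\{6,8\},\{14\}$ | $[3,5],[9,11]$ |
| pair forbidding up-down or down-up | $\{0\},\{6,8\},\{9,11\},\{17\}$ | $[3,5],[12,14]$ |

Odd times represent up and even times represent down. Begin each segment $3$ or $4$ units after the starting time of the last frame job of the previous one. This lets us choose its parity so that, for a pair, the midpoints of the two slots represent the forbidden pattern. A main job may start at any time of its parity from the beginning of the first slot of its window to the end of the last.

**Correctness.** However the frame jobs are scheduled, every time between the first and last slot that is outside the slots is within distance $2$ of the start of a frame job. A slot holds at most one job. So in any schedule the $2T$ main jobs fill the $2T$ slots, and they define a profile meeting all the demands. If the first job of a pair starts at its midpoint, the middle frame jobs must take their later times, and the second job cannot start at its midpoint. Thus the forbidden patterns are avoided.

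Conversely, take a valid profile and match its steps to the main jobs. An unpaired slot accepts either parity. In a pair, at least one job has the parity of the ends of its slot. If the first does, start it and the middle frame jobs as early as possible, which leaves the whole second slot available. Otherwise start the second job and the middle frame jobs as late as possible, which leaves the whole first slot available. ∎

To prove Profile hard we use Planar Monotone Rectilinear 3-SAT, which de Berg and Khosravi [4] showed to be NP-complete. Each clause has at most three literals, all positive or all negative, and the formula comes with a drawing without crossings. The variables are disjoint segments of the horizontal axis. The clauses are horizontal segments, above the axis if positive and below it if negative, joined to their variables by vertical *legs*.

**Lemma 5.2.** *Profile is NP-hard.*

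*Proof.* **From formulas to instructions.** Consider Boolean registers arranged in a line, with the following instructions on adjacent registers $i,i'$:

- $\mathrm{choose}(i,i')$ gives them arbitrary values, not both true;
- $\mathrm{copy}(i,i')$ gives $i'$ the value of $i$;
- $\mathrm{or}(i,i')$ gives $i'$ the disjunction of their values;
- $\mathrm{assert}(i,i')$ fails unless one of them is true.

We may assume that the clauses lie at integer distances $1,\dots,D$ from the axis, where $D$ is at most the number of clauses. Use registers $B_D,\dots,B_0,A_0,\dots,A_D$, in this order, and sweep the drawing from left to right. On reaching a variable, execute $\mathrm{choose}(B_0,A_0)$. Here $A_0$ represents the variable and $B_0$ its negation.

At a leg rising to height $d$, copy $A_0$ successively into $A_1,\dots,A_{d-1}$. Then execute $\mathrm{copy}(A_{d-1},A_d)$ if this is the first leg of its clause, and $\mathrm{or}(A_{d-1},A_d)$ otherwise. After the last leg of the clause, execute $\mathrm{assert}(A_{d-1},A_d)$. Treat negative clauses symmetrically, using $B_0,\dots,B_D$.

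Between the first and last legs of a clause, the legs of other clauses on the same side are shorter, so they do not overwrite its register. Each assertion therefore tests exactly its clause. Whatever the initial values, some run passes all assertions if and only if the formula is satisfiable.

**From instructions to profiles.** Renumber the registers $1,\dots,m$, and let there be $n$ instructions. Put $W=2m$ and $T=(n+1)W$. For $0\le k\le n$ and $0\le j\le W$, write
$$L_k(j)=h(-kW-j),\qquad R_k(j)=h(kW+j).$$
Register $i$ is associated with column $2i-1$. For every even $t$ with $0\le t<T$, forbid the pattern $h(-t-2)=h(-t)-2$. For $1\le k\le n$ and every column $j$, impose by default the *lower* and *upper* constraints
$$L_k(j)\le R_k(j)\qquad\text{and}\qquad R_k(j)\le L_{k-1}(j).$$
Suppose that instruction $k$ acts on $(i,i')$. Let $j=2i-1$ and $j'=2i'-1$, and let $c$ be the even column between them. Modify the constraints for this $k$ as follows.

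| Instruction | Drop | Forbid | Add |
|---|---|---|---|
| choose | upper at $j,j'$ | $R_k(j)>R_k(c)<R_k(j')$ | none |
| copy | upper at $j'$ | $R_k(j)<R_k(c)<R_k(j')$ | none |
| or | lower at $c,j'$ | $R_k(j)<R_k(c)>R_k(j')$ | $L_k(j')\le R_k(c)+1$ |
| assert | none | $R_k(j)<R_k(c)>R_k(j')$ | none |

The forbidden patterns concern disjoint pairs of steps. The upper constraints form $\mathcal D$; their intervals have the form $[-t,t+W]$ and are nested. The lower and added constraints form $\mathcal U$. Their intervals have the form $[-t,t]$, together with at most one interval $[-t\pm1,t]$ for each $k$, where $t=kW+c$. These are nested too. So we have an instance of Profile.

**Suppose that a run passes all assertions.** Let $L_k$ be $0$ on even columns. On the column of each register, let it be $1$ or $-1$ according as that register is true or false after $k$ instructions. Put $R_k=L_k$ unless instruction $k$ is an *or*. In that case put $R_k=L_{k-1}$, except that $R_k(c)=-2$ if both registers were false. This defines a profile satisfying all the constraints.

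**Conversely, suppose that $h$ is a valid profile.** The patterns forbidden on the negative side give
$$0=h(0)\le h(-2)\le h(-4)\le\dots\le h(-T).$$
The constraints at columns $0$ and $W$ are never dropped, and they give $h(-T)\le h(-T+W)\le\dots\le h(0)$. Hence every $L_k$ is $0$ on even columns and $\pm1$ on odd columns. Say that register $i$ is *true at $k$* if $L_k(2i-1)=1$.

A register not written by instruction $k$ keeps both default constraints, so it is true at $k$ only if it is true at $k-1$. For the instruction itself we have the following.

- For *choose*, $R_k(c)=0$, so one of $R_k(j),R_k(j')$ is $-1$. Thus $i$ and $i'$ are not both true at $k$.
- For *copy*, $L_k(j')\le R_k(j')\le R_k(j)\le L_{k-1}(j)$.
- For *or*, if $i'$ is true at $k$, then $R_k(c)\ge0$. By the forbidden pattern, one of $R_k(j),R_k(j')$ is at least $1$. So $i$ or $i'$ is true at $k-1$.
- For *assert*, $R_k(c)=0$, and in the same way $i$ or $i'$ is true at $k-1$.

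Run the instructions from the state given by $L_0$, letting a *choose* at position $k$ produce the values given by $L_k$. By induction, every register that is true at $k$ is also true after $k$ instructions of this run. Hence the run passes all assertions. ∎

**Theorem 5.3.** *StarExp on $\lambda$-spaced stars is solvable in polynomial time if $\lambda=1$, and is NP-complete for every fixed $\lambda\ge2$.*

*Proof.* The visits are a certificate, so Lemmas 5.1 and 5.2 settle $\lambda=2$. For larger $\lambda$, replace each time $2a+\theta$, where $\theta\in\{0,1\}$, by $\lambda a+\theta$. This preserves the order of the times and turns a $2$-spaced star into a $\lambda$-spaced one.

For $\lambda=1$, an edge $e$ is a job of length $2$ with release time $\min\tau(e)$ and deadline $\max\tau(e)+1$. Whether jobs of equal length with release times and deadlines can be scheduled on one machine is decidable in polynomial time [9]. Rounding the starting times down makes any such schedule integral. ∎

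## 6 Discussion

We have solved TempEuler and StarExp with exponents $w-\sqrt{2w}$ and $w$, and shown that any superpolynomial improvement carries over to satisfiability. This holds for every number of times per edge for which the problems are NP-hard: TempEuler$(1)$ is trivial, and StarExp$(3)$ is polynomial [1]. The lower bounds are conditional, since unconditional ones would separate P from NP.

Two questions remain. On planar underlying graphs Theorem 4.3 gives the factor $2^{2w/3}$, and we do not know whether this is optimal. For regularly spaced stars, Theorem 5.3 shows that the dependence on $k$ in the $2^{O(k)}\Lambda$ algorithm of [6] cannot be made polynomial unless P = NP. It would be interesting to know whether it can be made subexponential.
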